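\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cournot}{\mathsf{Cournot}}
\newcommand{\VLine}{\mathsf{Line}}
\title{A Complexity Trichotomy for Production Costs\\ in Network Cournot Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify production technologies by the complexity of the network
Cournot equilibria they generate. A technology is any convex quadratic
cost on any rational polytope of feasible deliveries. Inverse demands are
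concave polynomials, and links carry transport costs and capacities.
Adding a finite set of technologies to costs of total production has one
of three outcomes. If no technology amplifies a change in one delivery,
equilibria can be approximated to high precision in polynomial time. If
some technology amplifies and some technology has complements,
approximation is PPAD-hard at a fixed profit tolerance. In the remaining
case there is a quasi-polynomial algorithm, and its exponent is optimal up
to a constant factor unless a verifiable computation of $T$ steps can
always be completed in time $T^{o(1)}$.

The intermediate case contains Cournot competition with iceberg trade
costs. Its lower bound comes from a hardness theorem for fixed points of
circuits built only from minimum, maximum, and nondecreasing affine gates.
\end{abstract}

\section{Introduction}

A firm that sells in several markets connects them through its production
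process. Selling more in one place can use up a shared input, or it can
create a by-product to be sold in another. Network Cournot
competition~\cite{ABHMS14,BEI19} models the resulting interaction among
many such firms.

Hajiaghayi and Mahdavi~\cite{HM26} settled two extreme forms of this
connection. When a firm's cost depends only on its total output, they
compute an equilibrium in polynomial time at every demand degree. When all
convex quadratic costs are allowed, they prove $\PPAD$-hardness from
degree four onward. Their first open question asks which couplings between
these extremes preserve tractability.

We answer this question for every finite set of convex quadratic costs
with polyhedral constraints. Only two features of a technology matter, and
both can be read from the behavior of a single price-taking firm. Raise
the price in one market. The technology is \emph{amplifying} if the firm's
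other deliveries can move, in total absolute value, by more than the
delivery to that market. It \emph{has complements} if another delivery can
rise. Section~\ref{sec:model} gives the exact definitions.

\subsection{Classification by production technology}

For a set $\Gamma$ of technologies, let $\Cournot(\Gamma)$ be the problem
of computing an additive $2^{-b}$ pure equilibrium when each firm has
either a technology in $\Gamma$ or a cost of total production. Demands
are nonincreasing concave polynomials. Each firm--market link has a
capacity and a convex quadratic transport cost. Write $\LL$ for the input
length.

One lower bound starts from the following search problem, $\VLine$. Its
input, of length $s$, consists of an integer $T$, a label $v_0$, and
Boolean circuits $S(v,t)$ and $V(v,t)$. A pair $(v,t)$ with $0\le t\le T$
is \emph{accepted} if $V(v,t)=1$, and $(v_0,0)$ is accepted. The goal is
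to find one of the following:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item an accepted pair $(v,T)$;
\item an accepted pair $(v,t)$ with $t<T$ and $(S(v,t),t+1)$ rejected;
\item accepted pairs $(v,t)$ and $(v',t)$ with $v\ne v'$.
\end{enumerate}
Applying $S$ at most $T$ times solves the problem. The \emph{line
hypothesis} states that no algorithm solves all instances with
$s\le2^{\sqrt{\log T}}$ in time $T^{o(1)}$. Section~\ref{sec:related}
describes the cryptographic evidence for it.

\begin{theorem}[Classification]\label{thm:main}
Let $\Gamma$ be a finite set of technologies.
\begin{enumerate}[label=(\roman*)]
\item If no member of $\Gamma$ is amplifying, then $\Cournot(\Gamma)$ has
a deterministic $\poly(\LL,b)$-time algorithm.
\item If some member is amplifying and none has complements, then
$\Cournot(\Gamma)$ has a deterministic algorithm running in time
$(\LL+b)^{O(\log\LL)}$. Moreover, $\VLine$ Turing reduces to it in time
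$\poly(s)\,2^{O(\sqrt{\log T})}$. Under the line hypothesis, no algorithm
runs in time $(\LL+b)^{o(\log(\LL+b))}$.
\item If some member is amplifying and some member has complements, then
$\Cournot(\Gamma)$ is $\PPAD$-hard at a positive accuracy depending only
on $\Gamma$.
\end{enumerate}
Both lower bounds hold at a demand degree depending only on $\Gamma$. Both
algorithms also apply when the technologies are part of the input and have
unbounded dimension.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.13}
\begin{tabular}{@{}lccc@{}}
\toprule
Technology & Amplifying & Complements & Complexity\\
\midrule
Polymatroid capacities & no & no & P\\
Two joint products in equal amounts & no & yes & P\\
Unequal iceberg costs & yes & no & Quasi-polynomial\\
Three joint products in equal amounts & yes & yes & PPAD-hard\\
\midrule
Two markets, $|H_{12}|\le\min\{H_{11},H_{22}\}$ & no & if $H_{12}<0$ & P\\
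Two markets, $H_{12}>\min\{H_{11},H_{22}\}$ & yes & no & Quasi-polynomial\\
Two markets, $H_{12}<-\min\{H_{11},H_{22}\}$ & yes & yes & PPAD-hard\\
\bottomrule
\end{tabular}
\caption{The classification when $\Gamma$ has one member. The last three
rows concern a convex quadratic cost with Hessian $H$ and a total capacity.}
\label{tab:examples}
\end{table}

Table~\ref{tab:examples} lists examples. Complements alone are harmless,
while any amount of amplification already gives a lower bound. For
instance, under iceberg trade costs~\cite{BK83} a firm must ship $g_j$
units for one unit to reach market $j$. Allowing one technology with two
unequal factors $g_j$ puts the problem in case~(ii). It is then not in
polynomial time under the line hypothesis, and it is not $\PPAD$-hard
unless all of $\PPAD$ has quasi-polynomial algorithms.

\subsection{Fixed points of monotone circuits}

Both lower bounds pass through circuits with feedback. Let $\clip_I$
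denote truncation to an interval $I$, and put $[z]=\clip_{[0,1]}(z)$. A
\emph{monotone circuit} has variables in $[0,1]$. Each variable is the
output of one gate of the form
\[
 [\alpha(z+z')+\beta],\qquad \min\{z,z'\},\qquad\max\{z,z'\},
\]
where $z,z'$ are variables, possibly equal, and $\alpha\ge0$ and $\beta$
are rational. Cycles are allowed. A \emph{signed circuit} may also use the
gate $1-z$. A \emph{$\zeta$-solution} satisfies every gate equation to
within $\zeta$.

\begin{theorem}[Monotone circuits]\label{thm:circuits}
$\VLine$ Turing reduces in time $\poly(s)\,2^{O(\sqrt{\log T})}$ to finding
a $\zeta$-solution of a monotone circuit, with $\zeta$ given in binary.
\end{theorem}

If every $\alpha$ is at most $1/2$, the circuit is nonexpansive in the
maximum norm and can be solved in polynomial time~\cite{OpenAILP,Fearnley26}.
Thus amplification is the source of hardness here as well.

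\subsection{Related work}\label{sec:related}

\paragraph{Multimarket competition.}
Bulow et al.~\cite{BGK85} study how joint costs transmit shocks between
oligopolies. Abolhassani et al.~\cite{ABHMS14} give a convex potential for
affine demands. Harks and Timmermans~\cite{HT22} treat firm-specific
affine demands. For the related polymatroid congestion games,
Harks~\cite{Harks26b} gives an exact polynomial-time algorithm for affine
costs and proves uniqueness for convex costs. The thresholds
in~\cite{Harks26a,HM26} restrict the curvature of prices and leave the
coupling free. We restrict the coupling and leave the degree free. Some
dependence on degree is necessary, since cubic demands are tractable for
all the quadratic costs of~\cite{HM26}.

We take two ideas from~\cite{HM26}: marginal charges, with the market
estimate of Lemma~\ref{lem:market}, and chains of firms that are large in
one market and small in the next. Their reduction designs each cost to
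suit the chain, whereas ours must work with a prescribed technology. The
absence of amplification resembles the no-gain property of electrical
networks~\cite{Willson75}.

\paragraph{Monotone fixed points.}
Etessami et al.~\cite{EPRY20} relate Tarski fixed points to supermodular
games. On the grid $[N]^d$, Chen et al.~\cite{CGLRY26} prove query bounds
$O(5^d(\log N)^{\lceil\log d\rceil})$ and $(\log N)^{\Omega(\log d)}$.
Batziou et al.~\cite{BFHS26} show that the general Tarski problem needs
quasi-polynomial time under cryptographic assumptions. Their result is the
closest predecessor of Theorem~\ref{thm:circuits}. We need hard instances
in which each gate is an elementary monotone operation that markets can
perform, and we give a direct construction.

\paragraph{Verifiable lines.}
$\VLine$ is a total version of Sink-of-Verifiable-Line, the problem behind
the cryptographic hardness of $\PPAD$~\cite{BPR15}; see also~\cite{FGMS20}.
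The construction of Choudhuri et al.~\cite{CHKPRR19} turns a formula with
$n$ variables of bounded occurrence into a line with $T=2^{O(n)}$ and
$s=\poly(n)$. A solution counts the satisfying assignments or breaks the
Fiat--Shamir transform of the sumcheck protocol. The exponential time
hypothesis and subexponential security of that transform therefore support
the line hypothesis. Our proofs do not use this construction.

\section{Model and equilibrium approximation}\label{sec:model}

There are $n$ firms and a set $E$ of $d$ links, each joining a firm to a
market. Let $E_i$ be the links of firm $i$, which lead to distinct markets.
Link $e$ has capacity $u_e>0$ and transport cost $c_eq+h_eq^2/2$ with
$h_e\ge0$. A \emph{technology} is a pair $(K,C)$, where $K$ is a rational
polytope in the nonnegative orthant, $0\in K$, and $C$ is a rational
quadratic with positive semidefinite Hessian $H$. A firm may assign the
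coordinates of its technology to its links in any order. A \emph{cost of
total production} has $K=\{q\ge0:\sum_eq_e\le D\}$ and $C$ depending only
on $\sum_eq_e$.

Firm $i$ chooses $q_i\in K_i$ with $q_e\le u_e$ on every link. If $Q_j$ is
the total delivery to market $j$, its profit is
\[
 \pi_i(q)=\sum_{e=(i,j)\in E_i}\Bigl(q_ep_j(Q_j)-c_eq_e-\tfrac12h_eq_e^2\Bigr)-C_i(q_i).
\]
The inverse demand $p_j$ has degree at most $r$. It is nonincreasing and
concave between zero and the total capacity of the links at $j$. Data are
rational, polytopes are given by inequalities, and polynomials by dense
coefficient lists. An \emph{additive $\varepsilon$ equilibrium} is a
feasible profile from which no firm gains more than $\varepsilon$ by
deviating. Adding one constant to all $p_j$ and all $c_e$ changes no
profit, so their signs play no role.

For a technology and $\tau>0$, define the supply at prices $\lambda$ by
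\begin{equation}\label{eq:supply}
 \sigma(\lambda)=\mathop{\rm argmax}_{q\in K}
 \bigl\{\lambda^\top q-C(q)-\tfrac\tau2\|q\|_2^2\bigr\}.
\end{equation}
If the columns of $U$ form a basis for the directions of a face $\Phi$ of
$K$, the corresponding \emph{response matrix} is
\[
 Y(\Phi,\tau)=U\bigl(U^\top(H+\tau I)U\bigr)^{-1}U^\top ,
\]
or zero if $\Phi$ is a vertex. It is positive semidefinite. The map
$\sigma$ is continuous and piecewise affine, with linear part
$Y(\Phi,\tau)$ where its value lies in the relative interior of $\Phi$.
Hence
\begin{equation}\label{eq:average}
 \sigma(\lambda')-\sigma(\lambda)=\bar Y(\lambda'-\lambda)
\end{equation}
for a convex combination $\bar Y$ of response matrices. The technology is
\emph{amplifying} if some response matrix has a column with
$\sum_{l\ne j}|Y_{lj}|>Y_{jj}$. It \emph{has complements} if some response
matrix has a positive off-diagonal entry. Both conditions are open, so a
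witness $\tau$ can be taken rational.

Suppose capacity and cost depend only on $g^\top q$, with $g>0$. On the
support of a face, the response matrix is $(I-\vartheta gg^\top)/\tau$ with
$0\le\vartheta\le1/\|g\|_2^2$, where $g$ is restricted to that support.
There are no complements. If all $g_j$ are equal, as for costs of total
production, there is no amplification. If $g_1\ne g_2$, the edge with
direction $(g_2,-g_1,0,\ldots,0)$ is amplifying. For the other rows of
Table~\ref{tab:examples}, a face of a polymatroid fixes the sums over
disjoint sets of coordinates, equal joint products give multiples of the
all-ones matrix, and two markets require only inverting $H+\tau I$.

\section{Algorithms based on link charges}\label{sec:algorithms}

Split each firm into a production side and one sales office per link. The
office on link $e$ pays the production side a charge $\lambda_e$ per unit.
At fixed charges, every market and every production problem can be solved
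separately. We look for charges at which sales match supply on all links.
Without amplification, repairing one firm's mismatch reduces the total
mismatch. Without complements, the charges form a monotone system.

\subsection{Responses and the regret certificate}

Put $\varepsilon=2^{-b}$ and $\tau=\varepsilon/(2\sum_eu_e^2)$. Add
$\tau q_e^2/2$ to each transport cost and $\tau\|q_i\|_2^2/2$ to each
production cost. This changes regrets by at most $\varepsilon/2$. For a
link $e$ at market $j$, define
\[
 t_e(Q)=-p_j'(Q)+h_e+\tau,\qquad
 a_e(Q,\lambda_e)=\clip_{[0,u_e]}\frac{p_j(Q)-c_e-\lambda_e}{t_e(Q)}.
\]
The function $a_e$ is continuous and nonincreasing in both arguments. Each
market therefore has a unique root $Q$ of $\sum_ea_e(Q,\lambda_e)=Q$. Let
$q_e(\lambda)=a_e(Q,\lambda_e)$. By the first-order condition and
concavity, $q_e(\lambda)$ maximizes the office's revenue less transport
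cost and charge over $[0,u_e]$, against the other offices' sales. With
$\sigma$ given firm by firm by~\eqref{eq:supply}, the residual is
\[
 F(\lambda)=\sigma(\lambda)-q(\lambda)\in\R^E .
\]
Write $F_i$ for its restriction to $E_i$. In this section $\poly$ means
$\poly(\LL,b)$. Since $t_e\ge\tau$ and $\sigma$ is $1/\tau$-Lipschitz, $F$
has a Lipschitz constant $L_F\le2^{\poly}$. We can evaluate $\sigma$
exactly by convex quadratic programming~\cite{KTK79}, and $q$ to any
polynomial number of bits by bisection.

Choose $P\ge|p_j(Q)-c_e|+u_et_e(Q)$ for all links and feasible $Q$. Choose
$M\ge P$ with $Mu_e\ge P\max_{K_i}\|q_i\|_1+2\max_{K_i}|C_i|$ for all
$e\in E_i$. Both numbers can be taken at most $2^{\poly}$. On the box
$\mathcal B=[-M,P]^E$,
\begin{equation}\label{eq:boundary}
 F_e(\lambda)\ge0\ \text{ if }\lambda_e=P,\qquad
 F_e(\lambda)\le0\ \text{ if }\lambda_e=-M.
\end{equation}
Indeed, $q_e=0$ in the first case. In the second, $q_e=u_e$, and comparison
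with the zero vector in~\eqref{eq:supply} gives $\sigma_e\le u_e$.

\begin{lemma}[Regret certificate]\label{lem:certificate}
There is a rational $a\ge2^{-\poly}$ such that any rational
$\lambda\in\mathcal B$ with $\|F(\lambda)\|_1\le a$ yields an additive
$\varepsilon$ equilibrium in polynomial time.
\end{lemma}
\begin{proof}
Let $u=\min_eu_e$, take $a<u$, and output $y=(1-a/u)\sigma(\lambda)$. It is
feasible because $0\in K_i$ and $\sigma_e\le u_e+a$. Write $R_i$ for
revenue less regularized transport cost and $\bar C_i$ for regularized
production cost. For a feasible deviation $z$ and $q=q(\lambda)$,
\[
 R_i(z,q_{-i})-\lambda_i^\top z\le R_i(q)-\lambda_i^\top q_i,\qquad
 \lambda_i^\top z-\bar C_i(z)\le\lambda_i^\top\sigma_i-\bar C_i(\sigma_i).
\]
Their sum is
$R_i(z,q_{-i})-\bar C_i(z)\le R_i(q)-\bar C_i(\sigma_i)+\lambda_i^\top F_i$.
Both $q$ and $\sigma$ are within $2^{\poly}a$ of $y$, and these functions
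are $2^{\poly}$-Lipschitz. The regularized regret at $y$ is thus at most
$2^{\poly}a$, which we make at most $\varepsilon/2$.
\end{proof}

The next estimate is that of~\cite[Section~5]{HM26}, with link capacities
included.

\begin{lemma}[Market damping]\label{lem:market}
Let $\gamma=1/(n+2r^2)$. Lowering one charge $\lambda_e$ raises $q_e$ by
some $\Delta\ge0$. Every other delivery to that market weakly falls, and
their total falls by at most $(1-\gamma)\Delta$.
\end{lemma}
\begin{proof}
The market root rises from $Q$ to some $Q'\ge Q$, so each rival delivery
falls. Let $A(x)$ be the sum of the rivals' functions $a_{e'}(x,\lambda_{e'})$.
Each $t_{e'}$ is positive and nondecreasing, so Markov's
inequality~\cite{BE95} on $[0,x]$ gives $xt_{e'}'(x)\le2r^2t_{e'}(x)$. For
$x>Q$ we have $A(x)\le A(Q)\le x$. Hence, almost everywhere,
\[
 -A'(x)\le n-1+2r^2A(x)/x\le1/\gamma-1 .
\]
Thus $A(Q)-A(Q')\le(1/\gamma-1)(Q'-Q)$. The claim follows from
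$\Delta=Q'-Q+A(Q)-A(Q')$.
\end{proof}

\subsection{Technologies without amplification}

\begin{proposition}[Polynomial time]\label{prop:poly}
If no firm has an amplifying technology, an additive $2^{-b}$ equilibrium
can be computed in $\poly(\LL,b)$ time.
\end{proposition}
\begin{proof}
We first show how to make $\|F_i\|_1\le\nu$, for any $\nu\ge2^{-\poly}$, by
changing only $\lambda_i$. With the other charges fixed, each $q_e$ with
$e\in E_i$ is a nonincreasing function of $\lambda_e$ alone. Also
$\sigma_i$ is the gradient of the optimal value in~\eqref{eq:supply}. So
$F_i$ is the gradient of a convex function. By~\eqref{eq:boundary}, a
minimizer $\lambda_i^*$ over the box is a zero of $F_i$, and therefore
\[
 F_i(\lambda)^\top(\lambda_i-\lambda_i^*)\ge\|F_i(\lambda)\|_2^2/L_F .
\]
At a point of the box with $\|F_i\|_1>\nu/2$, a sufficiently accurate value
of $F_i$ thus separates that point from a ball of radius $2^{-\poly}$ about
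$\lambda_i^*$. This ball meets the box in volume $2^{-\poly}$. The
ellipsoid method~\cite{GLS88} consequently finds, in polynomial time, a
point of the box with $\|F_i\|_1\le\nu$. Its encoding length has a
polynomial bound independent of the other charges.

Let $\Delta$ denote changes caused by this update, and let $w$ be the sign
vector of $\Delta\lambda_i$. The matrix $\bar Y$ in~\eqref{eq:average} is
diagonally dominant, so $w^\top\Delta\sigma_i\ge0$. Since
$-w^\top\Delta q_i=\|\Delta q_i\|_1$,
\[
 \|\Delta q_i\|_1\le w^\top\Delta F_i\le\|F_i^{\rm old}\|_1+\nu .
\]
The other firms' supplies do not change. By Lemma~\ref{lem:market}, their
sales change by at most $(1-\gamma)\|\Delta q_i\|_1$ in total. Hence
\[
 \|F^{\rm new}\|_1\le\|F^{\rm old}\|_1-\gamma\|F_i^{\rm old}\|_1+2\nu .
\]

Start at $\lambda=0$ and take $\nu=\gamma a/(16n)$. An estimate of $F$ to
within $a/(16n)$ in $\ell_1$ either certifies $\|F\|_1\le a$, or certifies
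$\|F\|_1\ge a/2$ and identifies a firm with $\|F_i\|_1\ge\|F\|_1/(2n)$.
Updating that firm multiplies $\|F\|_1$ by at most $1-\gamma/(4n)$. The
initial residual is at most $2^{\poly}$, so Lemma~\ref{lem:certificate}
applies after polynomially many updates.
\end{proof}

\subsection{Technologies without complements}

We use the following tool, for which we claim no priority.
Appendix~\ref{sec:tarski} contains a full proof.

\begin{lemma}[Monotone grid maps]\label{lem:tarski}
For $d,N\ge2$, a fixed point of an order-preserving self-map of
$\{0,\ldots,N\}^d$ can be found with $(d\log N)^{O(\log d)}$ evaluations
and bit operations.
\end{lemma}

\begin{proposition}[Quasi-polynomial time]\label{prop:quasi}
If no firm's technology has complements, an additive $2^{-b}$ equilibrium
can be computed in time $(\LL+b)^{O(\log\LL)}$.
\end{proposition}
\begin{proof}
Assume $d\ge2$, since Proposition~\ref{prop:poly} covers one link.
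By~\eqref{eq:average} and Lemma~\ref{lem:market}, $F_e$ is nonincreasing in
every charge other than $\lambda_e$. Choose $N\le2^{\poly}$ so that the
step $h=(M+P)/N$ satisfies $2dL_Fh\le a$, and put $\lambda_e(x)=-M+hx_e$.
Then $g(x)=x-F(\lambda(x))/(L_Fh)$ preserves order.

To protect this property from evaluation errors, let $\vartheta=1/(2dN)$.
Compute $\tilde g_e(x)$ deterministically within $\vartheta/2$ of
$g_e(x)+\vartheta\|x\|_1$. At distinct comparable grid points the latter
values differ by at least $\vartheta$. So $\tilde g$ preserves order, and
$|\tilde g_e-g_e|\le1$. Apply Lemma~\ref{lem:tarski} to
$f_e=\clip_{[0,N]}\lfloor\tilde g_e\rfloor$. At a fixed point, $x_e<N$
implies $F_e>-2L_Fh$, and $x_e>0$ implies $F_e\le L_Fh$. Together
with~\eqref{eq:boundary}, this gives $\|F\|_1\le a$.
\end{proof}

\section{Simulating circuits with a prescribed technology}\label{sec:simulation}

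On a sharply curved demand, a dominant seller withdraws almost exactly what
its small rivals add. If its total output is fixed, it sells that amount in
another market, where it can be small. Such firms carry a quantity signal
in one direction with very little loss. An amplifying technology more than
repairs the loss, and a technology with complements reverses the sign.

\begin{theorem}[Simulation]\label{thm:simulation}
Suppose $\Gamma$ contains an amplifying technology. Take $0<\zeta<1/2$ and
a monotone circuit whose fan-outs and absolute coefficients are at most
$W\ge2$. In time polynomial in the circuit's length and $\log(1/\zeta)$,
one can construct an instance of $\Cournot(\Gamma)$ and an accuracy
$\varepsilon=(\zeta/W)^{O(1)}$ such that every additive $\varepsilon$
equilibrium decodes in polynomial time to a $\zeta$-solution. The demand
degree and the implied constants depend only on $\Gamma$. If $\Gamma$ also
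contains a technology with complements, the same holds for signed circuits.
\end{theorem}

\subsection{Firms and markets near a baseline}

Each link has a baseline delivery $\bar q_e$. We write deliveries as
$\bar q_e+\delta x_e$ for a small scale $\delta$, and let $X$ be the sum of
the deviations $x_e$ in a market. Fix a small constant $\theta$ with
$1/\theta$ an integer; it is chosen in Lemma~\ref{lem:chain}. There are two
kinds of firms.

A \emph{wire} serves a tail market and a head market, with baselines $D_0$
and $d_0$. It has total capacity $D_0+d_0$ and no production cost. Its
\emph{signal} $x$ means deviations $-x$ at the tail and $x$ at the head. To
confine the signal to an interval $I=[x^-,x^+]$ containing zero, give the
links capacities $D_0-\delta x^-$ and $d_0+\delta x^+$. Each link has
$h_e=h/2$, where $h=1$ unless stated otherwise.

A \emph{converter} uses a technology of $\Gamma$ with a chosen response
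matrix $Y=Y(\Phi,\tau)$ satisfying $Y_{11}>0$. Its baseline is a rational
point in the relative interior of $\Phi$. The first coordinate varies on
$\Phi$, so $\bar q_1>0$. Its links have $h_e=\tau$ and capacities exceeding
every coordinate in $K$. Its signal is its deviation vector $\xi$.
Converters will share markets only with wires.

There are also two kinds of markets. In each we let $\delta\mu_e$ be the
first-order change in the marginal revenue $p(Q)+q_ep'(Q)$.

A \emph{relay market} with baseline total $\bar Q$ has demand
$-\theta\bar Q(Q/\bar Q)^r/r$, where $r=1+\theta^{-2}$. Then
\begin{equation}\label{eq:relay}
 \mu_e=-\theta x_e-\kappa_eX,\qquad
 \kappa_e=\theta\bigl(1+\theta^{-2}\bar q_e/\bar Q\bigr).
\end{equation}
It has one \emph{high} link, which is the tail of a wire or the first link
of a converter. Its other links, bounded in number, are \emph{low}; they
are heads of wires or other links of converters. Choose the constant $D_0$
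large and the constant $d_0>0$ small, so that the low links hold at most a
$\theta^2$ share of $\bar Q$. Then $\kappa_e\le2\theta$ on low links and
$\kappa_e\ge1/(2\theta)$ on the high link.

A \emph{node market} has demand $\delta\beta-\eta Q$, with slope
$0\le\eta\le1$ and offset $\beta$. We count the offset as part of the
change, so that
\begin{equation}\label{eq:node}
 \mu_e=P-\eta x_e,\qquad P=\beta-\eta X .
\end{equation}
We call $P$ the \emph{value} of the node.

Choose the linear transport costs with the offsets omitted. For a
converter, put its baseline profit gradient at a fixed rational point in
the relative interior of the normal cone of $K$ at $\Phi$. For a wire, make
its two baseline marginal profits equal, and so large that both exceed one
at every feasible profile.

Call a choice of signals a \emph{$\rho$-state} if the following conditions
hold after each $\mu_e$ is perturbed by at most $\rho$. Every converter
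satisfies $\xi=Y\mu$. Every wire has $x\in I$, and its marginal payoff
\begin{equation}\label{eq:wire}
 \mu_{\rm head}-\mu_{\rm tail}-hx
\end{equation}
is positive only if $x=x^+$ and negative only if $x=x^-$.

\begin{lemma}[Linearization]\label{lem:linear}
Let $Z\ge2$ bound all $|x^\pm|$, $|\beta|$, $1/h_e$, and market sizes, and
let $0<\rho<1$. There are $\delta,\varepsilon=(\rho/Z)^{O(1)}$ such that, at
every additive $\varepsilon$ equilibrium, the deviations are within $\rho$
of those of a $\rho$-state.
\end{lemma}
\begin{proof}
Let $q$ be the profile and let $q_i^*$ be firm $i$'s exact best response to
$q_{-i}$. Profits are $1/Z$-strongly concave in own deliveries, so
$\|q_i-q_i^*\|_2\le\sqrt{2Z\varepsilon}$. We take this to be at most
$\delta\rho$ and use the deviations of $q^*$ as signals.

A wire has positive marginal profits, so its best response exhausts its
total capacity. It therefore has a signal in $I$, and all wires are within
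$O(\delta Z)$ of their baselines. A converter's baseline is its best
response to the baseline profile, and its rivals are wires. By strong
concavity, $q_i^*$ and the profit gradient there are within $O(\delta Z)$
of their baseline values. For small $\delta Z$, the minimal face containing
$q_i^*$ contains $\Phi$. The normal cone of a strictly larger face has
positive distance from the baseline gradient. Hence $q_i^*$ lies in the
relative interior of $\Phi$, and the change in gradient is orthogonal to
$\Phi$.

These optimality conditions are exactly the conditions of a state, with
$\delta\mu_e$ replaced by the actual change in marginal revenue at
$(q_i^*,q_{-i})$. By Taylor's theorem, the resulting perturbation of $\mu_e$
is $O(\delta Z^2+Z\sqrt{Z\varepsilon}/\delta)$. Choose $\delta$ and then
$\varepsilon$ to make it at most $\rho$.
\end{proof}

\subsection{Stable amplification along a chain}

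First consider the ideal limit $\theta=0$, where $X=0$ in every relay
market and $\mu_e=0$ on every low link. Suppose a wire with signal $x$
enters the first market of a converter. Then $\xi_1=-x$ and
$\xi=-xYe_1/Y_{11}$. A wire leaving the converter's $j$th market, $j\ne1$,
has signal $g_jx$, where $g_j=-Y_{j1}/Y_{11}$.

Number the coordinates of the amplifying technology so that
$\sum_{j\ne1}|g_j|>1$. Here $Y_{11}>0$ because $Y$ is positive semidefinite
and its first column is nonzero. Feed each outgoing wire into a new
converter, and repeat a constant number of times until the absolute gains
of the leaf wires sum to at least six. The leaves of one sign have total
absolute gain at least three. Send them into one relay market, whose high
link is the tail of a new wire. Delete the other leaf wires and attach the
unused converter links to private nodes with $\eta=\beta=0$. This is a
\emph{stage}. It has one entering wire, one leaving wire, and ideal gain
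of magnitude at least three.

If a technology has complements, number its coordinates so that $Y_{21}>0$.
A single converter, with only its second output used, is an \emph{inverting
stage}. Its ideal gain is a negative constant.

For even $k$, a \emph{plain chain} consists of $k$ stages in series, and an
\emph{inverting chain} has an inverting stage in front of these. The first
wire is the \emph{probe}. Its tail and the head of the last wire are at
node markets. Write $x_{\rm in},x_{\rm out}$ for the signals of these two
wires and $\mu_{\rm in},\mu_{\rm out}$ for the values of $\mu_e$ at their
heads. Give the probe depth zero, and give the high firm in each relay
market depth one more than its low firms. Let $m=\Theta(k)$, with $m\ge k$,
be the depth of the last wire.

\begin{lemma}[Chain response]\label{lem:chain}
There are constants $\theta$ and $\Lambda\ge4$ with the following property.
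Give each wire after the probe the interval $[-3\Lambda^m,3\Lambda^m]$.
There are rationals $G,R$, computable in time $\poly(k)$, with
$\Omega(2^k)\le|G|\le\Lambda^m$ and $1/2\le R\le3/2$. The sign of $G$ is
positive for a plain chain and negative for an inverting chain. If
$\rho\le2^{-k}\Lambda^{-m}$, every $\rho$-state with $|x_{\rm in}|\le2$ and
$|\mu_{\rm out}|\le\Lambda^m$ satisfies
\[
 x_{\rm out}=Gx_{\rm in}+O(1+|\mu_{\rm out}|),\qquad
 \mu_{\rm in}-x_{\rm in}=-Rx_{\rm in}+O\bigl(2^{-k}(1+|\mu_{\rm out}|)\bigr).
\]
\end{lemma}
\begin{proof}
Omit the perturbations for a moment. Consider a wire after the probe, and
let $S$ be the sum of the low deviations at its tail.
Dividing~\eqref{eq:wire} by the tail coefficient $\kappa$ gives
\[
 x=\clip_I\bigl(S+(\mu_{\rm head}-(1+\theta)x)/\kappa\bigr).
\]
For a converter with entering signal $x$, equation~\eqref{eq:relay} gives
$\xi_1=-x-(\mu_1+\theta\xi_1)/\kappa$. The first row of $\xi=Y\mu$
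expresses $\mu_1$ through $\xi_1$ and the $\mu_j$ with $j\ne1$. The other
rows then express $\xi-\xi_1Ye_1/Y_{11}$ through those $\mu_j$. On low
links, $\mu_e$ is a linear form with coefficients $O(\theta)$, and on high
links $1/\kappa\le2\theta$.

Let $y^\ell$ collect the signals at depth $\ell$, with $y^0=x_{\rm in}$ and
$y^{m+1}=0$. We have shown that
\begin{equation}\label{eq:layers}
 y^\ell=\clip\bigl(N_\ell y^{\ell-1}+A_\ell y^\ell+B_\ell y^{\ell+1}+f^\ell\bigr),
 \qquad1\le\ell\le m,
\end{equation}
where only wires are truncated and $N_\ell$ is the ideal transfer. In the
maximum norm, $\|N_\ell\|\le c$ and $\|A_\ell\|,\|B_\ell\|\le c\theta$ for
a constant $c\ge1$ independent of $\theta$ and $k$. The perturbations
contribute at most $c\rho$ to each $f^\ell$. The only other forcing is the
term $\mu_{\rm out}/\kappa$ in $f^m$.

Set $\Lambda=4c$ and require $c\theta(1+\Lambda)\le1/4$. With or without
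truncation, the right side of~\eqref{eq:layers} is a $1/2$-contraction in
the norm $\max_\ell\Lambda^{-\ell}\|y^\ell\|$. A fixed point has norm at
most twice that of the image of zero, so
\begin{equation}\label{eq:weighted}
 \|y^\ell\|\le\Lambda^\ell\bigl(|x_{\rm in}|/2+\Lambda^{-m}|\mu_{\rm out}|+2c\rho\bigr).
\end{equation}
Under the hypotheses this is less than $3\Lambda^\ell$. No truncation is
active, and $y$ is the unique solution of the linear system. Write
$y=x_{\rm in}\hat y+y'$, where $\hat y$ solves the linear system with
$\hat y^0=1$ and $f=0$. Applying~\eqref{eq:weighted} to $y'$ bounds it by
$O(1+|\mu_{\rm out}|)$ at depth $m$ and by $O(2^{-k}(1+|\mu_{\rm out}|))$ at
depth one. Put $G=\hat y^m$. Substitution in~\eqref{eq:relay} at the
probe's head gives the second formula, with $R=1+O(\theta)$.

It remains to estimate $G$. The bound~\eqref{eq:weighted}, applied to the
layers after $\ell$, gives $\|\hat y^{\ell+1}\|\le\Lambda\|\hat y^\ell\|$.
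Hence
$\hat y^\ell=N_\ell\hat y^{\ell-1}+O(\theta)\|\hat y^{\ell-1}\|$. A stage
has constant depth and starts from a single wire. Its actual gain therefore
differs from its ideal gain by $O(\theta)$, uniformly along the chain. For
small $\theta$, each stage keeps its sign and at least two thirds of its
magnitude.
\end{proof}

\subsection{Gates and completion of the simulation}

A chain reads the value of one node using a bounded signal and delivers an
exponentially larger signal to another. We make the nodes' slopes
exponentially small. Only the delivered signal then affects their values.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
First replace minimum and maximum by the \emph{valve}, which has two
outputs:
\[
 (z,z')\longmapsto\bigl(z-\tfrac15(z-z')_+,\ z'+\tfrac15(z-z')_+\bigr).
\]
Iterating the first output with $z'$ fixed converges to $\min\{z,z'\}$ at
rate $4/5$. Iterating the second with $z$ fixed converges to the maximum.
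Both iterations are nonexpansive. Thus $O(\log(1/\zeta))$ valves suffice
per gate, after decreasing $\zeta$ and increasing $W$ by a factor of that
order.

Create one node for each variable. For the gate $[\alpha(z+z')+\beta]$, run
a plain chain from each input node to the output node, and give the output
node offset $\beta$ and slope $\eta=\alpha R/|G|$. For $1-z$, use one
inverting chain with $\alpha=\beta=1$. For a valve, copy each input to its
output node by one plain chain with $\alpha=1$ and $\beta=0$. Then add a
wire from the second output node to the first, with $h=\eta$ and interval
$[0,1/\eta]$. Give every probe the interval $[-1/R,0]$.

Take an even $k=\Theta(\log(W/\zeta))$ with a large constant, and let
$\rho=2^{-k}\Lambda^{-m}$ for the largest depth $m$ in use. Every slope is
$O(W2^{-k})$. Consider a $\rho$-state. The chains entering a node all have
the same depth $m$, and the wire intervals and~\eqref{eq:node} give
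\[
 |\mu_{\rm out}|\le W+1+2\eta W+9\eta\Lambda^m\le\Lambda^m .
\]
So Lemma~\ref{lem:chain} applies. It gives
$\eta|x_{\rm out}|\le\alpha+O(\eta)(1+|\mu_{\rm out}|)$. Inserting this
in~\eqref{eq:node} improves the bound to $|\mu_{\rm out}|=O(W)$.

For a probe at a node of value $P$, put $z=-Rx_{\rm in}\in[0,1]$. Its
marginal payoff~\eqref{eq:wire} is $z-P+O(W2^{-k})$. Therefore
$z=[P]+O(W2^{-k})$. The chain contributes
\[
 -\eta x_{\rm out}=\operatorname{sign}(G)\,\alpha[P]+O(W^22^{-k})
\]
to the value of the node it enters. The probes leaving that node contribute
$O(W^22^{-k})$. The numbers $[P]$ thus satisfy all affine and negation
gates to within $O(W^22^{-k})$.

For a valve with inputs $z,z'$, let $x$ be the signal of the added wire. Up
to the same error, the two output values are $z-\eta x$ and $z'+\eta x$,
and the wire's marginal payoff is $z-z'-5\eta x$. Hence
$\eta x=(z-z')_+/5+O(W^22^{-k})$, as required.

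Finally apply Lemma~\ref{lem:linear} with $Z=2^{O(k)}$. Computing $[P]$
from the actual deliveries adds an error $O(W\rho)$, so these numbers form
a $\zeta$-solution. Each chain has $O(k)$ firms, all data have polynomial
length, and $\varepsilon=2^{-O(k)}$.
\end{proof}

\subsection{PPAD-hardness with complements}

A Pure-Circuit instance asks for values in $\{0,1,\bot\}$ on nodes, each of
which is the output of one gate. A NOR gate must output $1$ if both inputs
are $0$, and $0$ if some input is $1$. A PURIFY gate has one input and two
outputs. At least one output must lie in $\{0,1\}$, and both must equal the
input if it lies in $\{0,1\}$. This problem is
$\PPAD$-complete~\cite{DFHM24}.

\begin{proposition}[Constant-error hardness]\label{prop:ppad}
In case (iii), $\Cournot(\Gamma)$ is $\PPAD$-hard at a fixed positive accuracy.
\end{proposition}
\begin{proof}
Take $\zeta=1/20$. Decode a variable as $0$ if it is at most $1/10$, as $1$
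if it is at least $9/10$, and as $\bot$ otherwise. Implement NOR by the two
gates in $1-[2(z+z')-1/2]$. Implement PURIFY by $[4z-1]$ and $[4z-2]$; the
first is $1$ when $z\ge1/2$ and the second is $0$ when $z\le1/2$. The gate
$[4z-1]$ preserves the decoded values $0$ and $1$. Binary trees of it make
all fan-outs bounded, with both outputs of a PURIFY gate reading the same
copy. Every $\zeta$-solution decodes to a Pure-Circuit solution. Apply
Theorem~\ref{thm:simulation} with constant $W$ and $\zeta$.
\end{proof}

\section{Quasi-polynomial hardness without complements}\label{sec:line}

We now prove Theorem~\ref{thm:circuits}. A single feedback variable can
perform an entire binary search. We use it to search for a list of $N$
checkpoints on the line. Comparing a candidate list with the correct one
requires only one segment of the line, namely the segment ending at the
first wrong checkpoint. A constant number of subcircuits can therefore
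extend the distance traveled by a factor of $N$.

Reading the last checkpoint from the list is not a monotone operation. We
run a second search in the reverse order and add the two results, so that
the list cancels. We carry out this construction over the integers and
then translate it into real gates.

\subsection{Embedding a line in an integer network}

An \emph{integer network} has variables in $\{0,\ldots,M\}$, each with an
equation $z=\varphi(z'\circ z'')$. Here $\circ$ is $+$, $\min$, or $\max$,
and $\varphi:\{0,\ldots,2M\}\to\{0,\ldots,M\}$ is a nondecreasing function
given by a Boolean circuit. Its solutions are the fixed points of an
order-preserving map. Note that $z\mapsto z+h(z)$ is nondecreasing on the
integers for \emph{every} function $h$ with values in $\{0,1\}$.

\begin{lemma}[Nested search]\label{lem:nested}
From an instance of $\VLine$ one can construct an integer network, any
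solution of which yields a solution of the instance. Construction and
decoding take time $\poly(s)\,2^{O(\sqrt{\log T})}$.
\end{lemma}
\begin{proof}
Let $k=\lceil\sqrt{\log_2T}\rceil$ and $N=2^k$. We may assume $T=N^k$:
after the original final time, let $S$ keep the label and let $V$ test it
at that final time. Let labels have $w$ bits and put $B=2^{Nw+1}$. The
\emph{code} of a list $(u_1,\ldots,u_N)$ of labels is one plus the integer
with these digits in base $2^w$. Codes lie in $[1,B-1]$ and are ordered
lexicographically.

A \emph{task of depth $i$} is a pair of circuits $(A,h)$. On each integer
$c\ge0$ in its input range, $A(c)$ is an accepted pair $(v,t)$ with
$t+N^i\le T$, and $h(c,v')\in\{0,1\}$. We build a \emph{module} for the
task, with input $c$. Its intended output is $c+h(c,v')$, where $v'$ is the
label at time $t+N^i$. At depth zero the module is the single gate
$c\mapsto c+h(c,S(A(c)))$.

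\emph{Comparisons.} Let $i\ge1$, $A(c)=(u_0,t)$, and $t_a=t+aN^{i-1}$. Write
$y^*$ for the code of the intended labels at times $t_1,\ldots,t_N$. To
compare a code $y$ of $(u_1,\ldots,u_N)$ with $y^*$, let $a$ be the first
index with $(u_a,t_a)$ rejected, or $a=N$ if there is none. Start from the
accepted pair $(u_{a-1},t_{a-1})$, and compare $u_a$ with the label
$N^{i-1}$ steps later. If $y$ is not a code, it is zero or exceeds every
code; start from $A(c)$ and return the known answer. Thus the indicator
\[
 \chi(cB+y)=\mathbf 1\{y<y^*\},\qquad0\le y<B,
\]
is specified by a task of depth $i-1$.

\emph{Search and cancellation.} Let $\mathrm{Even}$ and $\mathrm{Odd}$ be
modules for the tasks $c'\mapsto\chi(2c')$ and $c'\mapsto\chi(2c'+1)$.
Introduce a variable $j$ with the equation
\begin{equation}\label{eq:search}
 j=\clip_{[cB+1,\,cB+B-1]}\Bigl(\mathrm{Even}\bigl(\lfloor j/2\rfloor\bigr)
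   +\mathrm{Odd}\bigl(\lfloor(j-1)/2\rfloor\bigr)\Bigr).
\end{equation}
When both submodules give their intended outputs, the sum equals
$j-1+\chi(j-1)+\chi(j)$. This is $j+1$, $j$, or $j-1$ according as $j$ is
below, at, or above $cB+y^*$. So~\eqref{eq:search} forces $j=cB+y^*$. A
second copy, using the indicator of $B-y>y^*$, forces a variable $j'$ to
equal $cB+B-y^*$. Let $\hat h(cB+y)=h(c,u_N)$ when $y$ is a code with last
label $u_N$, and let it be zero otherwise. The module outputs
\[
 \left\lceil\frac{(j+\hat h(j))+j'-B}{2B}\right\rceil=c+\hat h(j).
\]

All gates are nondecreasing, whatever $S$ and $V$ compute. The network is
the module of depth $k$ with input $0$ and $A\equiv(v_0,0)$. It contains
$O(4^k)$ modules. Each circuit of a child task uses one copy of its
parent's circuit $A$ and $N$ copies of $V$, and inputs grow by $O(Nw)$ bits
per level. The total size is $4^k\poly(s,N,k)$. Truncate all gates to
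$[0,8B^{k+1}]$, which affects none of the values above.

\emph{Decoding.} Fix any solution. Record the pair $A(c)$ of every module,
its successor pair at depth zero, and all pairs $(u_a,t_a)$ in the lists
being compared. If these pairs contain a solution of type (b) or (c),
return it. Otherwise each time $t$ has at most one recorded accepted label.
Call it $v_t$, and define $v_t$ arbitrarily if there is none.

We claim that every module of depth $i$ starting at time $t$ outputs
$c+h(c,v_{t+N^i})$, and that $(v_{t+N^i},t+N^i)$ is recorded and accepted.
At depth zero this holds because there is no solution of type (b). At
depth $i\ge1$, let $y^*$ encode $(v_{t_1},\ldots,v_{t_N})$. In a list
examined by a child, the entries before $u_a$ are accepted and so agree
with $y^*$. By induction the child uses the accepted label $v_{t_a}$.
Either $u_a$ is rejected and differs from $v_{t_a}$, or the whole list is
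accepted and has code $y^*$. All four comparisons are therefore correct.
It follows that $j=cB+y^*$, $j'=cB+B-y^*$, and the output is as claimed.
One child examines $y^*$ itself, so that list is entirely accepted. This
proves the claim. At depth $k$ it gives an accepted pair at time $T$.
\end{proof}

\subsection{From integer networks to real gates}

A Boolean circuit for a nondecreasing function can use negation internally.
We remove negation by carrying each intermediate value as a small
perturbation of the input, with one copy for each sign. The device is
analogous to Berkowitz's treatment of slice functions~\cite{Berkowitz82}.

\begin{lemma}[Removing negation]\label{lem:carrier}
Let $g:\R\to\R$ be computed by an acyclic circuit with rational constants,
rational scalings, sums, and positive parts. In polynomial time one can
find a rational $\omega\in(0,1]$ and an acyclic circuit for
$y\pm\omega g(y)$ that uses only minimum, maximum, and affine gates with
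nonnegative linear coefficients.
\end{lemma}
\begin{proof}
For each gate $g$, maintain the pair $y\pm\omega g$. Taking a weighted
average with $y$ lowers $\omega$ to any desired value, so two pairs can be
given the same $\omega\le1$. The input gives $(1\pm\omega)y$, and a constant
$c$ gives $y\pm\omega c$. Scaling by $c\ne0$ replaces $\omega$ by
$\omega/|c|$ and exchanges the pair if $c<0$. Averaging two pairs represents
their sum with parameter $\omega/2$. For the positive part use
$\max\{y,y+\omega g\}$ and $\min\{y,y-\omega g\}$.
\end{proof}

A real fixed point need not round to an integer one. As in~\cite{EPRY20},
it suffices to use it to halve the search region. For an order-preserving
self-map $f$ of an integer box, a \emph{crossing} is a pair $z^-\le z^+$ in
the box with $f(z^-)\le z^-$ and $f(z^+)\ge z^+$.

\begin{lemma}[Halving]\label{lem:halving}
A crossing in $[l,u]$ gives either a fixed point or a box with at most half
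as many points that $f$ maps into itself.
\end{lemma}
\begin{proof}
If $z^-=z^+$, it is a fixed point. Otherwise $[l,z^-]$ and $[z^+,u]$ are
disjoint, and $f$ maps each into itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Let $f$ be the map of the network from Lemma~\ref{lem:nested}, and let
$[l,u]$ be a box that it maps into itself. By Lemma~\ref{lem:halving}, it
suffices to find a crossing using one monotone circuit. Below, polynomial
bounds refer to the length of the network.

For a gate $\varphi$ and an integer $c$, put
$\psi(c)=|\{a:\varphi(a)\le c\}|-1/2$. Binary search gives a polynomial-size
Boolean circuit for $\psi$. We construct a piecewise linear $g$ such that,
for $y\in[-1,M+1]$ and every $a\in\{0,\ldots,2M\}$,
\begin{equation}\label{eq:inverse}
 y<\varphi(a)-\tfrac1{10}\Rightarrow g(y)\le a-\tfrac12,\qquad
 y>\varphi(a)+\tfrac1{10}\Rightarrow g(y)\ge a+\tfrac12 .
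\end{equation}
We use the sampling method of~\cite{DGP09}. After shifting a sample by two
to make it positive, extract the bits of its integer part from the top:
the bit of weight $2^j$ of the current remainder $x$ is $[50(x-2^j)]$. This
is exact if the sample has distance at least $1/50$ from the integers.
Evaluate $\psi$ at the integer part of the original sample, using
$\min$, $\max$, and $1-x$ as Boolean gates. Let $g(y)$ be the median of the
results for the samples $y-1/20$, $y$, and $y+1/20$. At least two results
are exact, and the median lies between them. This proves~\eqref{eq:inverse}.

Replace the equation $z_v=\varphi(z_{v'}\circ z_{v''})$ by
\begin{equation}\label{eq:feedback}
 y_v=\clip_{[l_v,u_v]}\Bigl(\bigl(y_v-\omega g(y_v)\bigr)+\omega\,(y_{v'}\circ y_{v''})\Bigr).
\end{equation}
By Lemma~\ref{lem:carrier}, the right side uses only monotone operations.
All intermediate values have magnitude at most $2^{\poly}$. A common affine
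rescaling places them in $[1/4,3/4]$ and gives a monotone circuit whose
built-in truncations are inactive. Each right side is computed acyclically,
so it magnifies gate errors by at most $2^{\poly}$. For some
$\zeta=2^{-\poly}$, every $\zeta$-solution therefore
satisfies~\eqref{eq:feedback} to within less than $\omega/10$.

Put $z^-=\lfloor y+1/10\rfloor$ and $z^+=\lceil y-1/10\rceil$. Then
$l\le z^-\le z^+\le u$. Let $a=z^-_{v'}\circ z^-_{v''}$, so that
$y_{v'}\circ y_{v''}\ge a-1/5$ and $\varphi(a)\le u_v$. If
$y_v<\varphi(a)-1/10$, then~\eqref{eq:inverse} makes the right side
of~\eqref{eq:feedback} at least
$\min\{y_v+3\omega/10,\,u_v\}\ge y_v+\omega/10$, a contradiction. Hence
$z_v^-\ge\varphi(a)$, and $f(z^-)\le z^-$. The symmetric argument gives
$f(z^+)\ge z^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Costs of total production have neither amplification nor complements.
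Propositions~\ref{prop:poly} and~\ref{prop:quasi} therefore give the two
algorithms, and Proposition~\ref{prop:ppad} gives (iii).
Theorems~\ref{thm:circuits} and~\ref{thm:simulation} give the reduction in
(ii). When $s\le2^{\sqrt{\log T}}$, its running time and the value of
$\LL+b$ in each call are at most $2^{O(\sqrt{\log T})}$. An algorithm with
running time $(\LL+b)^{o(\log(\LL+b))}$ would solve these instances in time
$T^{o(1)}$.
\end{proof}

\section{Open questions}

Our demand degree grows as the amplification of a technology approaches
one. What is the exact degree at which a given technology becomes hard? An
answer would join Theorem~\ref{thm:main} with the degree thresholds
of~\cite{HM26}. It would also be useful to know whether the lower bounds
survive without link capacities and quadratic transport costs.

Every problem in case (ii) lies between monotone circuits and the general
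Tarski problem under polynomial-time reductions. Are these two problems
equivalent? If so, Cournot equilibrium with iceberg costs is complete for
Tarski's theorem.

\appendix
\section{Fixed points of monotone grid maps}\label{sec:tarski}

We prove Lemma~\ref{lem:tarski} by a recursion of logarithmic depth, in the
style of the quasi-polynomial algorithms for parity games, mean-payoff
games, and contractions~\cite{Parys19,OpenAIMPG,SF26}.

For an integer box $B=[l,u]$, let $f_B$ be $f$ truncated to $B$. A
\emph{rising path} starts at $l$, stays in $B$, and takes steps
$z\to z+e_i$ with $f_i(z)>z_i$. By induction, each point $z$ of the path
and its successor are at most $f_B(z)$. Given positive weights
$\alpha,\beta\in\R^d$, a \emph{rising point} is the end $z$ of a rising
path with $\alpha\{i:z_i>l_i\}\le1$. Falling paths and falling points are
defined symmetrically from $u$, with weights $\beta$. For $p\in B$, taking
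the coordinatewise maximum with $p$ turns a rising path in $B$ into one in
$[p,u]$.

We construct $\mathrm{Sep}(B,\alpha,\beta)$, which returns a point of $B$
above all rising points and below all falling points. If
$\alpha_i\beta_i>1$ for all $i$, return $l_i$ where $\alpha_i>1$ and $u_i$
elsewhere. Every recursive call below multiplies all products
$\alpha_i\beta_i$ by at least $8/7$.

\paragraph{Safe updates.}
For $p,q\in B$, define
\[
 U(p)=f_B\bigl(\mathrm{Sep}([p,u],\tfrac87\alpha,\beta)\bigr),\qquad
 D(q)=f_B\bigl(\mathrm{Sep}([l,q],\alpha,\tfrac87\beta)\bigr).
\]
A falling point $y\ge p$ is also falling in $[p,u]$, so
$y\ge f_B(y)\ge U(p)$. Symmetrically, a rising point below $q$ is below
$D(q)$. Consider the updates $c\gets c\vee U(p)$ with $p\le c$, and
$c\gets c\wedge D(q)$ with $q\ge c$. Under them, rising points below $c$
stay below $c$, and falling points above $c$ stay above $c$.

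For a rising point $z$, let $z'$ be the first point of its path with
$\alpha\{i:z'_i>p_i\}>7/8$. If there is none, $z\vee p$ is rising in the
call defining $U(p)$, and $z\le U(p)$. Otherwise the same argument applies
to the predecessor of $z'$ and gives $z'\le U(p)$. Consequently, at all
times after an update with $U(p)$,
\begin{equation}\label{eq:guard}
 z\le c\qquad\text{or}\qquad\alpha\{i:z_i>l_i,\ c_i\le p_i\}<1/8 .
\end{equation}
The symmetric statement holds for falling points and $D(q)$.

\paragraph{Reweighting.}
Let $m$ be the rounded midpoint of $B$ and start with $c=f_B(m)$. For each
coordinate, keep a subdivision of $[l_i,u_i]$ into closed intervals with
integer ends, initially trivial. A \emph{cell} is a product of these
intervals. Perform $J=2\lceil\log_2N\rceil$ rounds, each starting from a
cell $[p,q]$ containing $c$.
\begin{enumerate}
\item Set $c\gets c\wedge D(q)$. If $c$ leaves the cell, move the affected
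intervals down to contain it and repeat this step.
\item Set $c\gets c\vee U(p)$. If $c$ leaves the cell, move the affected
intervals up to contain it and repeat this step.
\item Record the cell and bisect each of its intervals of length at least two.
\end{enumerate}
A round makes $O(dJ)$ recursive calls. For the final $c$, let $\phi_i$ and
$\psi_i$ be the fractions of recorded cells with $c_i\le p_i$ and with
$c_i\ge q_i$. An integer is interior to at most $J/2$ recorded intervals,
so $\phi_i+\psi_i\ge1/2$. Put
\[
 \alpha_i'=\alpha_i(\tfrac12+4\phi_i),\qquad
 \beta_i'=\beta_i(\tfrac12+4\psi_i),\qquad
 x=\mathrm{Sep}(B,\alpha',\beta').
\]
Then $\alpha_i'\beta_i'\ge\frac54\alpha_i\beta_i$. Averaging~\eqref{eq:guard}
over the rounds shows that a rising point not below $c$ is still rising for
$\alpha'$. The same holds for falling points, since Step~2 only increases
$q$. So every rising point is below $c$ or below $x$, and every falling
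point is above $c$ or above $x$.

\paragraph{Progress.}
If $m\notin[c\wedge x,c\vee x]$, restart on that box with the weights
$\alpha,\beta$. Rising and falling points project to rising and falling
points of the new box, and the projection only raises the former and lowers
the latter. Its answer is thus valid for $B$. One side has been halved, so
there are $O(d\log N)$ restarts.

Otherwise return $c$. Suppose a rising point $z$ is not below $c$. Then
$z\le x$. Also $z\not\le m$, since $z\le m$ would give $z\le f_B(m)$ and
hence $z\le c$. The first point of its path not below $m$ is below
$f_B(m)$, hence below $c$, and it is below $x$. This contradicts
$c\wedge x\le m$. Falling points are handled symmetrically.

Starting from $\alpha_i=\beta_i=1/d$, the recursion has depth $O(\log d)$
and branching $O(d^2\log^3N)$. The weights have polynomial length, so the
total work is $(d\log N)^{O(\log d)}$.

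\paragraph{Finding a fixed point.}
Suppose $f$ maps $B$ into itself. With these initial weights, its least
fixed point in $B$ is rising and its greatest is falling. Let $x$ be the
output and $\mathcal Q$ the set of queried points. Define
\[
 f^+(z)=u\wedge\bigwedge_{y\in\mathcal Q,\ y\ge z}f(y),\qquad
 f^-(z)=l\vee\bigvee_{y\in\mathcal Q,\ y\le z}f(y).
\]
These order-preserving maps agree with $f$ on $\mathcal Q$, so the
procedure would return $x$ on each of them. The least fixed point $z^-$ of
$f^+$ and the greatest fixed point $z^+$ of $f^-$ therefore satisfy
$z^-\le x\le z^+$. Iteration finds both in $O(1+|\mathcal Q|)$ steps, because
each map takes at most $|\mathcal Q|+1$ values along a chain. Since
$f^-\le f\le f^+$, they form a crossing for $f$. After $O(d\log N)$
applications of Lemma~\ref{lem:halving} we obtain a fixed point.\qed

\end{document}
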